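\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Bloch--Iserles moment closure\\ is integrable on every symplectic leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holm and Tronci obtained the Bloch--Iserles system $\dot X=[X^2,N]$ as a moment closure of the geodesic Vlasov equation. The known integrability theorems for this system assume that $N$ has simple spectrum. We prove that for every antisymmetric $N$ the system is noncommutatively integrable, with rational integrals, on every symplectic leaf. On a class of leaves containing all generic leaves and the moments of all nonnegative distributions, we give explicit polynomial integrals that make it Liouville integrable, with quasi-periodic motion. Outside this class quasi-periodicity can fail. We also find a Lax pair for the Klimontovich particle dynamics and prove its integrability for any number of particles.
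\end{abstract}

\section{Introduction}

A collisionless ensemble is described by a density $f$ on phase space, transported by the flow of a single-particle Hamiltonian. If this Hamiltonian depends linearly on $f$ through a symmetric kernel $\mathcal G$, the evolution is given by the \emph{geodesic Vlasov equation}
\begin{equation}\label{vlasov}
\pa_tf+\{f,\mathcal G*f\}=0 .
\end{equation}
Holm and Tronci \cite{HT} showed that, for a suitable kernel, the moments of order at most two obey the Bloch--Iserles (BI) system \cite{BI}
\begin{equation}\label{BI}
\dot X=[X^2,N],\qquad X\in\Sym(n),\quad N^T=-N .
\end{equation}
Their matrix $N$ is twice the canonical symplectic matrix, possibly bordered by one zero row and column. They also obtained particle (Klimontovich) solutions of \eqref{BI}, and left open the Lax pair and the integrability of the particle dynamics. Gay-Balmaz and Tronci \cite{GT} later identified the underlying group for $N$ of any corank.

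Liouville integrability of \eqref{BI} was proved for $N$ with simple spectrum in two ways. Li and Tomei \cite{LT} used a constant Poisson bracket. Bloch, Br\^{\i}nz\u{a}nescu, Iserles, Marsden and Ratiu \cite{BBIMR} worked on generic leaves of the Lie--Poisson bracket, which is the bracket inherited from \eqref{vlasov}. Algebraic integrability in the generic case is treated in \cite{BR}. For invertible $N$ the system is of Mishchenko--Fomenko type \cite{MF,BBIMR}. If $N$ also has simple spectrum, a theorem of Panyushev and Yakimova \cite{PY} therefore covers all regular and all semisimple orbits. The same authors reach every orbit when the shift lies in a certain dense open set.

These results leave out cases that are natural in kinetic theory. Simple spectrum excludes corank greater than one, and it excludes the matrices of \cite{HT} beyond one degree of freedom. Moreover, the moments of a few particles form a matrix of low rank, which need be neither regular nor semisimple as an element of the symplectic algebra.

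This paper removes the restrictions on $N$ and on the leaf. Theorem \ref{thm:all} gives noncommutative integrability on every leaf, for every $N$. Theorem \ref{thm:liouville} gives Liouville integrability with explicit polynomial integrals on every \emph{admissible} leaf, again for every $N$. The moments of a nonnegative distribution always lie on such a leaf. Theorem \ref{thm:particles} answers the questions of \cite{HT} about particles. The proofs do not count independent integrals. They show instead that level sets are isotropic, by extending the symplectic form to a rational function of a spectral parameter and finding its poles.

\paragraph{Plan} The remainder of this section derives the closure for arbitrary $N$. Section 2 describes the symplectic leaves. Section 3 proves a sum rule for isospectral families, which Section 4 applies to admissible leaves. Section 5 deals with arbitrary leaves and Section 6 with the Klimontovich solutions.

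\subsection{The closure for arbitrary $N$}

After an orthogonal change of basis we have $n=2p+d$ and $N=\diag(\bar N,0)$, where $\bar N$ is invertible of size $2p$. Put $\Gamma=\bar N^{-1}$, and give $\R^n$ the constant Poisson tensor $-N/2$. In $z=(\zeta,c)$, the vector $\zeta\in\R^{2p}$ is a point of phase space and $c\in\R^d$ is a conserved label. Take
\[
\mathcal G(z,z')=(z\cdot z')^2,\qquad X=\int zz^Tf(z)\,{\rm d}z .
\]
Then $\mathcal G*f=z^TXz$, the energy is $H=\frac12\tr X^2$, and the characteristics of \eqref{vlasov} satisfy $\dot z=-NXz$. Differentiating $X$ gives \eqref{BI}. Up to normalization and the direction of time, the cases in \cite{HT} are $d=0$, and $d=1$ with a single value of the label.

\section{Hamiltonian structure of the second moments}

\subsection{Leaves and particle phase spaces}

The Lie--Poisson bracket of \eqref{BI} is \cite{BBIMR}
\[
\{F_1,F_2\}=\tr\big(\nabla F_1\,P_X(\nabla F_2)\big),\qquad P_X(Y)=XYN-NYX .
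\]
The map $P_X$ is linear in $X$ and skew for the trace form. Write
\[
X=\begin{bmatrix}S&A\\A^T&B\end{bmatrix},\qquad
G=\left\{\begin{bmatrix}g_1&g_2\\0&I\end{bmatrix}:\ g_1\bar Ng_1^T=\bar N\right\}.
\]
The Lie algebra of the connected group $G$ consists of the matrices $\gamma=-NY$ with $Y$ symmetric, and $P_X(Y)=\gamma X+X\gamma^T$. So the symplectic leaves are the orbits of $X\mapsto gXg^T$. Their symplectic form is $\omega(P_X(Y),v)=\tr(Yv)$.

Consider next $k$ particles $z_j=(\zeta_j,c_j)$ with nonzero weights $w_j$. Let $Z$ be the matrix with columns $z_j$ and let $W=\diag(w_1,\dots,w_k)$. Denote by $Z_1$ the first $2p$ rows of $Z$, and by $Z_0$ the fixed matrix of labels. The distribution $f=\sum w_j\delta(z-z_j)$ solves \eqref{vlasov} when
\begin{equation}\label{klim}
\dot Z=-NXZ,\qquad X=ZWZ^T .
\end{equation}
This system is Hamiltonian, with energy $H$, on the \emph{particle phase space} $\R^{2pk}$ with the form
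\begin{equation}\label{omegaP}
\omega(v,v')=2\sum_jw_j\,v_j^T\Gamma v_j' .
\end{equation}
The function $\tr(YX)$ generates $\dot Z=-NYZ$. Hence $Z\mapsto X$ is an equivariant momentum map for $G$, and in particular it is Poisson.

\subsection{Admissible leaves}

The action of $G$ fixes $B$ and sends $A$ to $g_1A+g_2B$. We call a leaf \emph{admissible} if
\[
\ker B\subset\ker A .
\]
This holds if $d=0$, and it holds if $B$ is invertible. It also holds if $X$ is positive semidefinite, because then $y^TBy=0$ forces $Ay=0$. Thus it holds whenever $f\ge0$.

On an admissible leaf, rotate the labels so that $B=\diag(b_1,\dots,b_d)$. If $b_i=0$, the corresponding row and column of $X$ vanish on the whole leaf, and we delete them. We may therefore assume that $B$ is invertible. Let $a_i$ be the columns of $A$, and set $\Xi=S-AB^{-1}A^T$. Then
\[
X=\diag(\Xi,0)+\sum_ib_i^{-1}x_ix_i^T,\qquad x_i=(a_i,b_ie_i).
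\]
The right side is the momentum map of $G$ on a product: the Lie--Poisson space $\Sym(2p)$ of $\bar N$, times $d$ particles with weights $1/b_i$. It is a bijection onto the matrices with the given $B$, hence a Poisson isomorphism. This is the untangling of the bracket used in \cite{GT}. Consequently the leaf is a product $\mathcal O\times\R^{2pd}$, where $\Gamma\Xi$ ranges over an adjoint orbit $\mathcal O$ of $\mathfrak{sp}(2p,\R)$.

\section{A sum rule for isospectral families}

We shall use the following criterion. Suppose that finitely many analytic functions are in involution on a connected analytic symplectic manifold $M$. Suppose also that $\omega(\pa_1,\pa_2)=0$ for every analytic germ $(s_1,s_2)\mapsto M$ along which they are constant. Then their generic rank $r$ equals $\frac12\dim M$. Indeed, involution gives $r\le\frac12\dim M$, and isotropy of the level sets gives $\dim M-r\le\frac12\dim M$.

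Such germs have their components in the field $K$, the algebraic closure of the field of meromorphic germs in $(s_1,s_2)$. The derivations $\pa_1,\pa_2$ extend uniquely to $K$, and they commute there.

\subsection{The orbit form of an isospectral matrix}

Let $\mathbb F\supset\C$ be any field with two commuting $\C$-linear derivations $\pa_1,\pa_2$. An element killed by both is called a constant. An element algebraic over the constants is itself a constant.

Call a square matrix $L$ over $\mathbb F$ \emph{isospectral} if its characteristic polynomial has constant coefficients. Over the algebraic closure we then have $L=hJh^{-1}$, with $J$ a constant Jordan matrix. So the linear equations $\pa_iL=[u_i,L]$ are solvable there, and hence over $\mathbb F$. Define
\[
\Omega(L)=\tr\big(L[u_1,u_2]\big)\in\mathbb F .
\]
This is the Kirillov--Kostant form, and it does not depend on the choice of the $u_i$. It is additive over diagonal blocks and vanishes on $1\times1$ matrices. For constant $c$ we have $\Omega(cL)=c\,\Omega(L)$ and $\Omega(L+cI)=\Omega(L)$.

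\begin{lemma}\label{lem:flag}
If $L$ is isospectral and $g^{-1}Lg$ is upper triangular, then
\begin{equation}\label{flag}
\Omega(L)=\pa_2\theta_1-\pa_1\theta_2,\qquad \theta_i=\tr\big(L\,(\pa_ig)g^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $g=h$ we have $\theta_i=\tr(Jh^{-1}\pa_ih)$. Formula \eqref{flag} then follows from the Maurer--Cartan equation, with $u_i=(\pa_ih)h^{-1}$.

It remains to show that the right side of \eqref{flag} is the same for all triangularizing $g$. Replace $g$ by $gb$, with $b$ upper triangular. The new matrix still triangularizes $L$, and $\theta_i$ changes by $\sum_j\lambda_j\,\pa_ib_{jj}/b_{jj}$, where the $\lambda_j$ are the eigenvalues of $L$. These are constants, so the right side is unchanged. Multiplying $g$ on the right by a permutation matrix $\pi$ does not change $\theta_i$ at all. By the Bruhat decomposition, any two triangularizing matrices satisfy $g'b'=gb\pi$ with $b,b'$ upper triangular. This proves the claim.
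\end{proof}

The symplectic forms of Section 2 can be written in terms of $\Omega$. For $L=w\Gamma\zeta\zeta^T$ with $\zeta\ne0$, which is nilpotent, take $g$ with first column $\Gamma\zeta$. Then $\theta_i=w\,\zeta^T\Gamma\pa_i\zeta$, so
\begin{equation}\label{one}
\Omega(w\Gamma\zeta\zeta^T)=-2w\,\pa_1\zeta^T\,\Gamma\,\pa_2\zeta .
\end{equation}
Next, if $\pa_i\Xi=\Xi Y_i\bar N-\bar NY_i\Xi$, then $\pa_i(\Gamma\Xi)=[-Y_i\bar N,\Gamma\Xi]$. Therefore
\[
\Omega(\Gamma\Xi)=\tr\big(\Xi(Y_1\bar NY_2-Y_2\bar NY_1)\big),
\]
which is minus the symplectic form of $\mathcal O$. On an admissible leaf we obtain
\begin{equation}\label{omegaL}
\omega(\pa_1,\pa_2)=-\Omega(\Gamma\Xi)-\sum_ib_i^{-1}\,\Omega(\Gamma a_ia_i^T).
\end{equation}

\subsection{The sum rule}

\begin{lemma}\label{lem:sum}
Let $C$ be a diagonalizable complex matrix, let $\beta$ run over a finite subset of $\C$, and let $L_0,R_\beta$ be matrices over $K$. Suppose that the characteristic polynomial of
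\[
L(\mu)=\mu C+L_0+\sum_\beta\frac{R_\beta}{\mu-\beta}
\]
has coefficients in $\C(\mu)$. Let $L_0^C$ be the block-diagonal part of $L_0$ with respect to the eigenspaces of $C$. Then the $R_\beta$ and the blocks of $L_0^C$ are isospectral. For every $\mu_0\in\C$ different from all $\beta$,
\begin{equation}\label{sum}
\Omega\big(L(\mu_0)\big)=\Omega(L_0^C)+\sum_\beta\frac{\Omega(R_\beta)}{\mu_0-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\pa_i\mu=0$ and $\phi=\Omega(L)\in K(\mu)$. We examine $\phi$ at every point of $K\cup\{\infty\}$.

\emph{Specialization.} Let $T$ be an isospectral matrix over $K[[\tau]]$, where the derivations act on the coefficients. By Puiseux's theorem its eigenvalues lie in some $K[[\tau^{1/q}]]$. Over this discrete valuation ring an eigenvector can be rescaled and completed to a basis. By induction, $T$ is triangularized by a matrix that is invertible over the ring. Formula \eqref{flag} then contains no negative powers of $\tau$ and can be evaluated at $\tau=0$. Hence
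\begin{equation}\label{spec}
\Omega(T)=\Omega\big(T(0)\big)+O(\tau).
\end{equation}

\emph{Points of $\C$.} Apply \eqref{spec} to $L$, with $\tau=\mu-\mu_0$. It shows that $\phi$ is regular at $\mu_0$, with value $\Omega(L(\mu_0))$. Apply it to $\tau L$, with $\tau=\mu-\beta$. It shows that $R_\beta$ is isospectral and that $\phi=\Omega(R_\beta)/\tau+O(1)$.

\emph{Points $\mu_0\in K\setminus\C$.} Put $\tau=\mu-\mu_0$. The derivations extend to $K[[\tau]]$ with $\pa_i\tau=-\pa_i\mu_0$. The squarefree part of the characteristic polynomial has its coefficients and its discriminant in $\C(\mu)$. Since $\mu_0$ is transcendental over $\C$, these are finite at $\mu_0$ and the discriminant is nonzero there. By Hensel's lemma the eigenvalues lie in $K[[\tau]]$. So $L$ can be triangularized over $K[[\tau]]$, and \eqref{flag} shows that $\phi$ is regular at $\mu_0$.

\emph{Infinity.} We may assume that $C$ is diagonal. Put $\tau=1/\mu$ and $T=\tau L=C+\tau L_0+O(\tau^2)$. The map $\ad C$ is invertible on the off-diagonal blocks. We can therefore find, order by order, $g=I+\tau g^{(1)}+\cdots$ such that
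\[
g^{-1}Tg=C+\tau D,\qquad D\ \text{block diagonal},\quad D(0)=L_0^C .
\]
The eigenvalues of $T$ are constants, so each block of $D$ is isospectral. Let $h$ be block diagonal and triangularize $D$. Then $gh$ triangularizes $T$, and the corresponding $\theta_i$ is
\[
\tr\big(T(\pa_ig)g^{-1}\big)+\tr\big((C+\tau D)(\pa_ih)h^{-1}\big).
\]
The first term equals $\tau\,\pa_i\tr(Cg^{(1)})+O(\tau^2)$, so it contributes $O(\tau^2)$ to \eqref{flag}. The second term contributes $\Omega(C+\tau D)=\tau\,\Omega(D)$. By \eqref{spec}, $\phi=\Omega(T)/\tau=\Omega(L_0^C)+O(\tau)$.

A rational function is determined by its principal parts and its value at infinity. This gives \eqref{sum}.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $L$ and $R$ be square matrices over $K$.
\begin{itemize}
\item[(a)] If $\rank R\le1$ and the characteristic polynomials of $L$ and $L+R$ have coefficients in $\C$, then $\Omega(L+R)=\Omega(L)+\Omega(R)$.
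\item[(b)] If the characteristic polynomials of all leading principal submatrices $L^{(l)}$ have coefficients in $\C$, then $\Omega(L)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The characteristic polynomial of $L+R/\mu$ is affine in $1/\mu$, so its coefficients lie in $\C(\mu)$. Use \eqref{sum} with $C=0$ and $\mu_0=1$.

(b) The characteristic polynomial of $L^{(l)}+\mu e_le_l^T$ is $\det(\lambda-L^{(l)})-\mu\det(\lambda-L^{(l-1)})$. Formula \eqref{sum} at $\mu_0=0$ gives $\Omega(L^{(l)})=\Omega(L^{(l-1)})$. Descend to $l=1$.
\end{proof}

The sum rule is not specific to the BI system. For semisimple shifts it removes the restriction on the orbit in \cite{PY}.

\begin{corollary}\label{cor:MF}
Let $a$ be any regular semisimple element of a complex semisimple Lie algebra. The Mishchenko--Fomenko algebra, generated by the functions $x\mapsto F(x+\mu a)$ with $F$ an invariant polynomial, has rank $\frac12\dim\mathcal O$ on every adjoint orbit $\mathcal O$.
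\end{corollary}

\begin{proof}
The algebra is commutative \cite{MF}. Along a germ in one of its level sets in $\mathcal O$, apply Lemma \ref{lem:sum} to $L=\ad x+\mu\ad a$. Since $a$ is regular, $L_0^C=\ad x_0$, where $x_0$ is the component of $x$ in the Cartan subalgebra containing $a$. This matrix is isospectral and is diagonal in a fixed basis, so $\Omega(L_0^C)=0$. Hence $\Omega(\ad x)=0$. Up to sign, $\Omega(\ad x)$ is the symplectic form of $\mathcal O$, so the criterion applies.
\end{proof}

\begin{remark}[Sources of the method]\normalfont
Lemma \ref{lem:flag} is a form of the classical isotropy of the Steinberg variety \cite[Ch.~3]{CG}. Extending a flag across the bad points of a curve is the idea of Ginzburg's proof that the global nilpotent cone is Lagrangian \cite{Gi}. Residue formulas for symplectic forms of Lax equations go back to Krichever and Phong \cite{KP}. Non-generic leaves of meromorphic Hitchin systems were recently studied by Lee and Lee \cite{LL}. What we need from Lemma \ref{lem:sum} is that it assumes nothing about the Jordan types or the spectral curve.
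\end{remark}

\section{Liouville integrability on admissible leaves}

Fix an admissible leaf, normalized as in Section 2.2. For each eigenvalue ${\rm i}\nu$ of $\bar N$ with $\nu>0$, let the columns of $Q_\nu$ be an orthonormal basis of its eigenspace. Put $S_\nu=Q_\nu^*SQ_\nu$, which is Hermitian. Consider the coefficients of the following real polynomials:
\begin{align*}
\text{(I1)}\quad&\chi(\lambda,\mu)=\det(X+\lambda N-\mu);\\
\text{(I2)}\quad&\det\big(\lambda-S_\nu^{(l)}\big),\quad\text{for all }\nu\text{ and }l;\\
\text{(I3)}\quad&\det\Big(\lambda-\Gamma\!\!\sum_{i\le l,\ b_i=b_l}\!\!a_ia_i^T\Big),\quad l=1,\dots,d .
\end{align*}
The family (I1) is due to Bloch and Iserles \cite{BI}, and $H$ is a polynomial in its members. The family (I2) is of Gelfand--Tsetlin type \cite{GS}, and (I3) consists of Casimirs of partial sums, as in \cite{BaRa}.

A Schur complement turns (I1) into the spectrum of a rational Lax matrix, in the manner of \cite{AHP}:
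\begin{gather}
\chi(\lambda,\mu)=\det\bar N\,\det(B-\mu)\,\det\big(\lambda+\Lambda(\mu)\big),\label{schur}\\
\Lambda(\mu)=-\mu\Gamma+\Gamma S+\sum_\beta\frac{R_\beta}{\mu-\beta},\qquad R_\beta=\Gamma\sum_{b_i=\beta}a_ia_i^T .\nonumber
\end{gather}
Here $\beta$ runs over the distinct eigenvalues of $B$. Note that $\Lambda(0)=\Gamma\Xi$.

\begin{theorem}\label{thm:liouville}
Let $N$ be any real antisymmetric matrix and let $M$ be any admissible leaf.
\begin{itemize}
\item[(i)] The polynomials {\rm(I1)--(I3)} are in involution and include $\frac12\dim M$ independent functions on $M$. Thus the BI system is Liouville integrable on $M$.
\item[(ii)] If the nonzero eigenvalues of $N$ are simple, and so are those of $B$, then {\rm(I1)} alone suffices, whatever the corank of $N$.
\item[(iii)] Almost every point of $M$ lies on an invariant Lagrangian torus in $M$ on which the motion is quasi-periodic.
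\end{itemize}
\end{theorem}

\begin{proof}
\emph{Involution.} Put $T=X+\lambda N-\mu$. Since $P_N=0$, we have $P_{X-\mu}(Y)=\gamma T+T\gamma^T$ with $\gamma=-NY$ traceless. So $\chi(\lambda,\mu)$ is a Casimir of $P_{X-\mu}$. For $\mu\ne\mu'$, the functions $\chi(\lambda,\mu)$ and $\chi(\lambda',\mu')$ therefore commute for both $P_{X-\mu}$ and $P_{X-\mu'}$. The tensor $P_X$ is a linear combination of these two, so (I1) is involutive.

Let $\eta$ be Hermitian and supported in the leading $l\times l$ corner. Then $\tr(\eta S_\nu)=\tr(YX)$, where $Y=\diag({\rm Re}\,Q_\nu\eta Q_\nu^*,0)$ commutes with $N$. The flow of this function conjugates $X$ by the orthogonal matrices $\exp(-tYN)$, which commute with $N$ and fix the labels. It preserves (I1), (I3), and $S_{\nu'}$ for $\nu'\ne\nu$. It conjugates $S_\nu$ by a unitary matrix acting on the first $l$ coordinates, so it preserves the spectrum of $S_\nu^{(l')}$ for $l'\ge l$. Hence the members of (I2) commute with each other and with (I1) and (I3).

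Now use the coordinates $(\Xi,a_1,\dots,a_d)$. The $l$-th polynomial (I3) involves only the $a_i$ with $i\le l$ and $b_i=b_l$. It is invariant under the simultaneous action of the symplectic group on these vectors. So it commutes with their momentum map, which is a multiple of $\sum a_ia_i^T$, and with all the remaining coordinates. By \eqref{schur}, (I1) is a function of these quantities. So is the $l'$-th polynomial (I3) for $l'\ge l$. This completes the proof of involution.

\emph{Independence.} Take an analytic germ in $M$ along which (I1)--(I3) are constant. By \eqref{schur}, Lemma \ref{lem:sum} applies to $\Lambda$, with $C=-\Gamma$ and $L_0=\Gamma S$. The blocks of $L_0^C$ are $({\rm i}\nu)^{-1}S_\nu$ and $(-{\rm i}\nu)^{-1}S_\nu^T$. By (I2) and Corollary \ref{cor:chain}(b), $\Omega(L_0^C)=0$. By (I3) and repeated use of Corollary \ref{cor:chain}(a),
\[
\Omega(R_\beta)=\sum_{b_i=\beta}\Omega(\Gamma a_ia_i^T).
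\]
The sum rule at $\mu_0=0$ now reads
\begin{equation}\label{zero}
\Omega(\Gamma\Xi)=-\sum_ib_i^{-1}\,\Omega(\Gamma a_ia_i^T).
\end{equation}
By \eqref{omegaL} this says $\omega(\pa_1,\pa_2)=0$, and the criterion of Section 3 gives (i).

Under the hypothesis of (ii), the blocks of $L_0^C$ have size one and each $R_\beta$ has a single term. So \eqref{zero} follows from (I1) alone.

\emph{Tori.} Let $r=\frac12\dim M$, and let $F:\Sym(n)\to\R^r$ consist of $r$ of the integrals that are independent on $M$. The boundary of an adjoint orbit of $\mathfrak{sp}(2p,\R)$ is a finite union of orbits of smaller dimension. So the boundary of $M=\mathcal O\times\R^{2pd}$ is a finite union of leaves of smaller dimension. The components of $F$ commute on each of these leaves, so $F$ has rank less than $r$ there.

By Sard's theorem, almost every value of $F$ is regular on $M$ and is not attained on the boundary. The corresponding level set in $M$ is closed in $\Sym(n)$. The function $H=\frac12\tr X^2$ commutes with $F$, so it is constant on each component of this level set. Each component is therefore compact, and the Liouville--Arnold theorem applies. Finally, $F|_M$ is a submersion almost everywhere, so the excluded values have a null preimage.
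\end{proof}

\begin{remark}[A leaf without tori]\label{rem:toda}\normalfont
Statement (iii) fails without admissibility. Take $p=d=1$ and $\bar N=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Two particles with label $1$ and weights $\pm1$ sweep out the leaf
\[
B=0,\qquad A=a\ne0,\qquad S=ya^T+ay^T,
\]
where $a=\zeta_1-\zeta_2$ and $y=(\zeta_1+\zeta_2)/2$. Put $\kappa=a^T\bar Ny$ and $x=\log|a|$. From $\dot a=-\bar NSa$ we get $\dot x=-\kappa$. The sum of the principal $2\times2$ minors of $X$ is conserved, and it equals $-\kappa^2-e^{2x}$. Hence $\dot\kappa=e^{2x}$ where $\kappa\ne0$, and by continuity on the whole leaf. Thus $\ddot x=-e^{2x}$, which is the open two-body Toda lattice. Since $\kappa$ increases strictly, no solution on this leaf is recurrent.
\end{remark}

\section{Integrability on arbitrary leaves}

The first integrals of a Hamiltonian system that are rational functions on $M$ form a field closed under the Poisson bracket. The system is \emph{noncommutatively integrable} \cite{MF2} with rational integrals if, on a dense open set, the common kernel of their differentials is isotropic. We prove this for every leaf, using the pencil $P_{X-\mu}$ together with its jets in $\mu$.

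Let $V=\Sym(n,\C)$, $\delta=\dim V$ and $\mathcal A=\C[\eps]/(\eps^{\delta+2})$. Call $v\in V$ \emph{locally solvable} at $X$ if the following two conditions hold.
\begin{itemize}
\item[(L1)] For every $\mu_0\in\C$, the equation $v=P_{X-\mu_0-\eps}(Y)$ has a solution $Y\in V[[\eps]]$ modulo $\eps^{\delta+1}$.
\item[(L2)] The equation $v=P_{I-\eps X}(Y)$ has a solution $Y\in V[[\eps]]$ modulo $\eps^{\delta+1}$.
\end{itemize}
The next lemma is a version of the isotropy of the Kronecker part of a pencil of skew forms; see \cite{BZ}.

\begin{lemma}\label{lem:pencil}
If two vectors $v,v'$ tangent to the leaf at $X$ are locally solvable, then $\omega(v,v')=0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $P(\mu)=P_{X-\mu}$ over $\C(\mu)$. The minors of order $\rho+1$ of the augmented matrix $(P(\mu)\,|\,v)$ are polynomials of degree at most $\delta$. By (L1) they vanish to order $\delta+1$ at $\mu=0$, so they vanish identically. Thus $v$ lies in the image of $P$ over $\C(\mu)$. The same holds for $v'$.

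Consider the Smith form of $P(\mu_0+\eps)$ over $\C[[\eps]]$. Its nonzero entries have order at most $\delta$, because the sum of their orders is the order of some nonzero minor. In this form, the components of $v$ in the zero rows vanish, by the previous paragraph. By (L1), its other components are divisible by the corresponding diagonal entries. So the equation in (L1) has an exact solution in $V[[\eps]]$. The same argument applies to $P_{I-\eps X}=-\eps P(1/\eps)$, and gives an exact solution $Y_\infty\in V[[\eps]]$ of the equation in (L2).

Choose a rational solution of $P(\mu)Y=v$, and put $\phi(\mu)=\tr(Yv')$. Since $P$ is skew and $v'$ lies in its image, $\phi$ is independent of the solution, even over a larger field. The local solutions show that $\phi$ is regular on $\C$. The solution $Y=-\eps Y_\infty$, with $\eps=1/\mu$, shows that $\phi(\infty)=0$. Hence $\phi=0$. The local solution at $\mu_0=0$ gives $\phi(0)=\omega(v,v')$.
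\end{proof}

\begin{theorem}\label{thm:all}
For every real antisymmetric $N$, the BI system is noncommutatively integrable with rational integrals on every symplectic leaf. The same holds for the particle system \eqref{klim}, for every $k$ and all weights and labels.
\end{theorem}

\begin{proof}
Let $M$ be a leaf. Let $G(\mathcal A)$ be the group $G$ with entries in $\mathcal A$, and let $G_1(\mathcal A)$ be its subgroup of elements congruent to $I$ modulo $\eps$. These are finite-dimensional algebraic groups, acting on $\Sym(n,\mathcal A)$ by congruence. Their Lie algebras consist of the matrices $-NY$, with $Y$ in $\Sym(n,\mathcal A)$ and in $\eps\Sym(n,\mathcal A)$ respectively. For $X,X'\in M$, write $X\sim X'$ if
\begin{align*}
X'-\mu_0-\eps&\in G(\mathcal A)\cdot(X-\mu_0-\eps)\quad\text{for every }\mu_0\in\C,\\
I-\eps X'&\in G_1(\mathcal A)\cdot(I-\eps X).
\end{align*}

\emph{The classes are invariant.} Direct multiplication gives
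\[
[X^2,N]=P_{X-\mu}(X+\mu),\qquad
-\eps[X^2,N]=P_{I-\eps X}\big(-\eps X^2(I-\eps X)^{-1}\big).
\]
Along a solution of \eqref{BI}, let $T$ be either $X-\mu_0-\eps$ or $I-\eps X$. These identities say that $\dot T=\gamma T+T\gamma^T$, with $\gamma(t)$ in the relevant Lie algebra. Solving $\dot g=\gamma g$ with $g(0)=I$ gives $T(t)=gT(0)g^T$. So $X(t)\sim X(0)$.

\emph{The classes are isotropic.} A smooth curve in an orbit of an algebraic group is tangent to that orbit. So the velocity $v$ of a smooth curve in a class satisfies (L1). It also satisfies $-\eps v=P_{I-\eps X}(\eps Y)$ over $\mathcal A$ for some $Y$, which gives (L2). By Lemma \ref{lem:pencil}, any two such velocities at a point are $\omega$-orthogonal.

\emph{Algebraic integrals.} By the Tarski--Seidenberg theorem, $M$ and the relation $\sim$ are semialgebraic. By definable choice \cite[Ch.~6]{vdD}, there is a semialgebraic map $\Phi$ on $M$ whose fibres are the classes. On a dense open semialgebraic set $U\subset M$, this map is analytic and of locally constant rank. There its components are first integrals, and $\ker{\rm d}\Phi$ is isotropic.

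\emph{Rational integrals.} Since $M$ is a connected analytic manifold, its rational functions form a field. Let $\varphi$ be a component of $\Phi$, restricted to a connected component of $U$. Being semialgebraic and analytic, $\varphi$ is algebraic over this field. Let $\varphi^e+r_1\varphi^{e-1}+\dots+r_e=0$ be its minimal equation. Differentiating along the polynomial BI vector field gives $\sum_j\dot r_j\varphi^{e-j}=0$. By minimality, all $\dot r_j$ vanish. Taking the differential of the minimal equation shows that ${\rm d}\varphi$ is a combination of the ${\rm d}r_j$ on a dense open set. So the common kernel of the differentials of the rational integrals is generically contained in $\ker{\rm d}\Phi$, and is isotropic.

\emph{Particles.} Write $Z\sim Z'$ if $Z'\in GZ$ and $X(Z')\sim X(Z)$. This relation is semialgebraic, and \eqref{klim} preserves its classes. Velocities of curves in a class have the form $-NY_iZ$, and their images $P_X(Y_i)$ are locally solvable. Because $Z\mapsto X$ is a momentum map,
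\[
\omega(-NY_1Z,-NY_2Z)=\tr\big(Y_1P_X(Y_2)\big),
\]
and this vanishes by Lemma \ref{lem:pencil}. The previous two steps now apply unchanged.
\end{proof}

\section{Klimontovich solutions}

Introduce the matrices of size $n+k$
\[
\mathcal L_0=\begin{bmatrix}0&Z\\WZ^T&0\end{bmatrix},\qquad
\mathcal L(\sigma)=\mathcal L_0+\sigma\begin{bmatrix}N&0\\0&0\end{bmatrix}.
\]
Call the particle system \emph{admissible} if $B=Z_0WZ_0^T$ has the same rank as $Z_0$. This is automatic if $d=0$ or if the weights all have the same sign. If $d=1$ and all labels are equal, it holds whenever $\sum w_j\ne0$.

In the admissible case $\ker B=\ker Z_0^T$. After diagonalizing $B$ and deleting zero rows, we may therefore assume that $B$ is invertible. The rows of $Z_0$ are then $W$-orthogonal and non-null. Complete them to an invertible $k\times k$ matrix $E$ with
\[
EWE^T=\diag(b_1,\dots,b_k),\qquad b_i\ne0 .
\]
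Let $a_1,\dots,a_k$ be the columns of $Z_1WE^T$. They are linear coordinates on the particle phase space, and the first $d$ of them are the columns of $A$. From $W=WE^T\diag(b_i^{-1})EW$ we obtain
\begin{equation}\label{newcoords}
\Xi=\sum_{i>d}b_i^{-1}a_ia_i^T,\qquad
\omega(\pa_1,\pa_2)=2\sum_{i=1}^kb_i^{-1}\,\pa_1a_i^T\,\Gamma\,\pa_2a_i .
\end{equation}
We add to the previous integrals the coefficients of
\[
\text{(I4)}\quad\det\Big(\lambda-\Gamma\sum_{d<i\le l}b_i^{-1}a_ia_i^T\Big),\qquad l=d+1,\dots,k .
\]

\begin{theorem}\label{thm:particles}
For all $N$, $k$, weights and labels, the particle system \eqref{klim} is equivalent to the Lax equation
\begin{equation}\label{lax}
\frac{{\rm d}\mathcal L}{{\rm d}t}=\big[\sigma^{-1}\mathcal L_0^3,\ \mathcal L\big],
\end{equation}
and $\det(\mathcal L-\eta)=(-1)^k\eta^{k-n}\chi(\sigma\eta,\eta^2)$. If the system is admissible, the polynomials {\rm(I1)--(I4)} are in involution and include $pk$ independent functions. The system is then Liouville integrable on $\R^{2pk}$.
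\end{theorem}

\begin{proof}
We have
\[
\mathcal L_0^3=\begin{bmatrix}0&XZ\\WZ^TX&0\end{bmatrix},\qquad
\big[\sigma^{-1}\mathcal L_0^3,\mathcal L\big]=\begin{bmatrix}0&-NXZ\\WZ^TXN&0\end{bmatrix}.
\]
So \eqref{lax} consists of \eqref{klim} and $W$ times its transpose. A Schur complement gives $\det(\mathcal L-\eta)=(-\eta)^k\det(\sigma N-\eta+X/\eta)$, which is the stated formula.

The functions (I1)--(I3) commute because $Z\mapsto X$ is Poisson. The $l$-th polynomial (I4) is invariant under the symplectic group acting on $a_{d+1},\dots,a_l$. It therefore commutes with $\sum_{d<i\le l}b_i^{-1}a_ia_i^T$ and with the other $a_i$. The polynomials (I1)--(I3), and the later polynomials (I4), are functions of these quantities. This proves involution.

Along a germ on which (I1)--(I4) are constant, Corollary \ref{cor:chain}(a) gives
\[
\Omega(\Gamma\Xi)=\sum_{i>d}b_i^{-1}\,\Omega(\Gamma a_ia_i^T).
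\]
By \eqref{one} and \eqref{newcoords}, the symplectic form is then given by \eqref{omegaL}, with the sum taken over $i\le d$. The derivation of \eqref{zero} used only the constancy of (I1)--(I3), so it still applies. Hence $\omega(\pa_1,\pa_2)=0$, and the criterion of Section 3 completes the proof.
\end{proof}

\section{Conclusions and outlook}

The BI closure of the geodesic Vlasov equation is integrable for every $N$ and on every leaf, and so is each of its particle systems. For nonnegative distributions, and more generally in the admissible case, the integrals can be taken to be explicit commuting polynomials. The sum rule behind this result also shows that a regular semisimple argument shift is complete on all adjoint orbits.

On non-admissible leaves the conclusion is weaker. Theorem \ref{thm:all} proves that enough rational integrals exist, but it does not list them, and we have not shown that a complete commuting family can be chosen among them. On these leaves the poles of $\Lambda$ meet the point $\mu=0$ at which the symplectic form is evaluated. Remark \ref{rem:toda} shows that the dynamics there can be of scattering type. A sum rule for such confluent poles would be a natural next step. The integrability of the truncated moment hierarchies, also raised in \cite{HT}, is not addressed here.

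\end{document}
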